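\documentclass[a4paper,UKenglish]{lipics-v2018}
\usepackage{microtype,amsmath,amssymb,amsthm,xspace}
\theoremstyle{plain}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\fvs}{\textsc{Feedback Vertex Set}\xspace}
\newcommand{\bsat}{\textsc{Block SAT}\xspace}
\title{Feedback Vertex Set on Disk Graphs of Arbitrary Radii}
\author{Claude}
\date{Autonomous unpublished manuscript}
\nolinenumbers
\hideLIPIcs

\begin{document}
\maketitle

\begin{abstract}
In this paper, we show that the $2^{O(\sqrt k)}(n+m)$-time algorithm of An and Oh for \fvs on disks of similar sizes has no counterpart for disks of arbitrary radii. We prove that the problem requires $2^{\Omega(\sqrt{k\log k})}$ time on disk graphs, and $2^{\Omega(\sqrt{k\log\log\rho})}$ time if the radii differ by a factor of at most a large constant $\rho$. These bounds hold if some language in nondeterministic linear time requires exponential deterministic time. They also follow from the exponential-time hypothesis, but do not depend on it. Moreover, we prove that the problem has no kernel of size $O(k^{4/3-\varepsilon})$ on disk graphs unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$. Under the same assumption, no kernel that outputs disk graphs has $O(k^{4/3-\varepsilon})$ vertices.
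\end{abstract}

\section{Introduction}
In the \fvs problem, we are given a graph $G$ with $n$ vertices and $m$ edges and an integer $k$, and we ask whether $G$ can be turned into a forest by deleting at most $k$ vertices. It is one of the main test problems of parameterized complexity. On general graphs it has a kernel with $O(k^2)$ edges~\cite{Thomasse,Iwata}, and the exponent of the size is optimal unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$~\cite{DvM}. On planar graphs it is much easier: it can be solved in $2^{O(\sqrt k)}n^{O(1)}$ time~\cite{DFHT}, and it has a linear kernel~\cite{BK}.

In this paper, we ask whether these two properties of planar graphs extend to \emph{disk graphs}, the intersection graphs of disks in the plane. This class contains both the planar graphs and the unit disk graphs, and both properties have counterparts on unit disk graphs. We show that, under complexity assumptions, neither of them extends.

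\subparagraph{Previous Work.}
Fomin et al.~\cite{FLPSZ} solved \fvs on unit disk graphs in $2^{O(\sqrt k\log k)}n^{O(1)}$ time. An and Oh~\cite{AO} improved this to $2^{O(\sqrt k)}(n+m)$, for all similarly sized fat objects. Their proof has two steps. First, once vertices of degree at most one are removed, a \textbf{yes}-instance has only $O(k)$ vertices of degree at least three. Second, an instance with $u$ such vertices can be solved in $2^{O(\sqrt u)}(n+m)$ time. The first step is a form of linear kernel: suppressing the vertices of degree two in a unit disk graph leaves a unit disk graph on $O(k)$ vertices plus $O(k)$ extra edges.

For disks of arbitrary radii, Lokshtanov et al.~\cite{LPSXZ22} gave the first subexponential parameterized algorithm. Its running time is $2^{k^{\alpha}\log^{O(1)}k}n^{O(1)}$ with $\alpha=13/14$. The exponent $\alpha$ was lowered by An, Cho and Oh~\cite{ACO} and by Berthe et al.~\cite{BBGR24}, and recently to $2/3$ by Lokshtanov et al.~\cite{LPSXZ26}. The natural target of this line of work is $2^{O(\sqrt k)}n^{O(1)}$. Indeed, arbitrary radii cost nothing in terms of $n$, since \fvs can be solved in $2^{O(\sqrt n)}$ time on all disk graphs~\cite{dBKB}. They cost nothing for \textsc{Vertex Cover} either, which can be solved in $2^{O(\sqrt k)}n^{O(1)}$ time by combining its linear-vertex kernel with~\cite{dBBKMZ}. To our knowledge, the only lower bounds known for \fvs on disk graphs were those inherited from planar graphs and unit disk graphs.

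\subparagraph{Our Result.}
We prove two lower bounds, one against each step of An and Oh. Both hold even if the disks are given.

The first concerns the running time (Theorem~\ref{thm:time}). Suppose that some language in nondeterministic linear time needs $2^{\Omega(n)}$ deterministic time. Then \fvs on disk graphs cannot be solved in
\[2^{o(\sqrt{k\log k})}\,n^{O(1)}\]
time, even on instances with only $O(k)$ vertices of degree at least three. Moreover, if the radii differ by a factor of at most $\rho$, then the constant in the exponent of a $2^{O(\sqrt k)}$-time algorithm must grow like $\sqrt{\log\log\rho}$ or faster. Together with~\cite{AO}, this means that the running time $2^{O(\sqrt k)}n^{O(1)}$ is attainable when the ratio of the radii is bounded, and not when it may tend to infinity with $k$, however slowly. The same conclusions follow from the exponential-time hypothesis (ETH). We avoid relying on ETH because recent manuscripts claim to refute it; see Section~\ref{sec:hyp}.

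The second concerns kernels (Theorem~\ref{thm:kernel} and Corollary~\ref{cor:kernel}). Unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$, instances on disk graphs cannot be compressed to $O(k^{4/3-\varepsilon})$ bits for any $\varepsilon>0$. Nor can they be reduced to a disk graph with $O(k^{4/3-\varepsilon})$ vertices plus that many extra edges. Thus disk graphs are polynomially harder to kernelize than planar graphs and unit disk graphs. The exponent $4/3$ comes from incidences between points and lines.

We do not prove matching upper bounds for either result.

\section{Preliminaries}
Logarithms are to base two.

\subsection{Disk Graphs}
All disks are closed. The \emph{radius ratio} of a set of disks is its largest radius divided by its smallest radius. We identify a disk with the corresponding vertex of the intersection graph. The number of disk graphs on $n$ labelled vertices is $2^{O(n\log n)}$~\cite{MM}.

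\subsection{Formulas and Tiles}
A \emph{formula} is a conjunction of clauses with one to three literals each, and $|\Phi|$ denotes the number of clauses of $\Phi$. The \emph{incidence graph} joins every clause to its variables. A \emph{tile} is a formula whose incidence graph is drawn without crossings in a rectangle, with some variables on the boundary. The tile \emph{expresses} the set of assignments to its boundary variables that extend to satisfying assignments. We glue tiles by identifying boundary variables.

Lichtenstein~\cite{Lichtenstein} constructed a \emph{crossover}. This is a tile of constant size with one variable on each side, expressing that opposite variables are equal. Drawing a formula with straight edges and placing a crossover at every crossing gives the following standard fact.

\begin{lemma}\label{lem:tile}
Let $\Phi$ be a formula, and let $x_1,\dots,x_b$ be variables of $\Phi$, with repetitions allowed. We can compute in polynomial time a tile with $O((|\Phi|+b)^2)$ clauses and $b$ boundary variables, in this cyclic order, that expresses the values taken by $(x_1,\dots,x_b)$ in the satisfying assignments of $\Phi$.
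\end{lemma}

\subsection{Block Satisfiability}\label{sec:hyp}
An instance of \bsat of \emph{order} $N$ is a formula whose clauses are partitioned into \emph{blocks} $\Phi_1,\dots,\Phi_r$ as follows. Call a variable \emph{shared} if it occurs in at least two blocks. We require that
\begin{enumerate}
\item $\sum_i|\Phi_i|^2\le N^2/\log N$, and
\item there are at most $N$ pairs $(x,i)$ such that $x$ is shared and occurs in $\Phi_i$.
\end{enumerate}
The question is whether the formula is satisfiable.

\begin{hypothesis}\label{hyp}
There is a $\delta>0$ such that \bsat cannot be solved in $O(2^{\delta N})$ time.
\end{hypothesis}

Let $\mathrm{NTIME}(n)$ be the class of languages accepted by nondeterministic multitape Turing machines in $O(n)$ steps.

\begin{lemma}\label{lem:hyp}
Each of the following implies Hypothesis~\ref{hyp}.
\begin{enumerate}
\item ETH holds.
\item For some $\delta>0$, some language in $\mathrm{NTIME}(n)$ cannot be decided in $O(2^{\delta n})$ time.
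\end{enumerate}
\end{lemma}
\begin{proof}
By the sparsification lemma~\cite{IPZ}, ETH gives a $\delta>0$ such that formulas with $M$ clauses cannot be decided in $O(2^{\delta M})$ time. With one clause per block, such a formula is an instance of order $3M$.

For the second statement, we cut a computation into pieces, following Hopcroft, Paul and Valiant~\cite{HPV}. Let $\ell=\lceil n^{\theta}\rceil$ for a small constant $\theta>0$. Divide the time into $O(n/\ell)$ phases of $\ell$ steps, and every tape into segments of $\ell$ cells. During a phase, a head visits only its starting segment and the two neighbouring ones. We enumerate the starting segments of all heads in all phases. There are $2^{O(n/\ell)}$ possibilities.

Fix one of them. For each phase, introduce variables for the state, the head offsets, and the contents of these three segments of each tape, both before and after the phase. The state and offsets after a phase are those before the next phase. The variables for a segment after a phase are identified with those before the next phase that uses this segment. The block of a phase says that the machine can pass from the earlier values to the later ones in $\ell$ steps, with its heads ending in the prescribed segments. It also fixes the contents of the segments used for the first time. The first block fixes the initial state and offsets, and the last block requires acceptance.

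By the Cook--Levin construction, each block has $\ell^{O(1)}$ clauses, and its auxiliary variables are not shared. Hence $\sum_i|\Phi_i|^2=n\ell^{O(1)}=O(n^{3/2})$ for small $\theta$. Each block has $O(\ell)$ shared variables. So the instance has order $O(n)$. The machine accepts if and only if one of these $2^{O(n^{1-\theta})}$ instances is satisfiable. If Hypothesis~\ref{hyp} fails, we can therefore decide the language in $O(2^{\delta n})$ time for every $\delta>0$.
\end{proof}

Kundu et al.~\cite{KPSXZ} give an account of the claimed refutations of ETH. The bounds they quote save a factor of about $\sqrt{\log M}$ in the exponent for formulas with $M$ clauses. The known encodings of $n$ nondeterministic steps use order $n\log n$ clauses~\cite{Cook}. So these bounds do not contradict the second assumption of Lemma~\ref{lem:hyp}.

\subsection{Overview of Our Reductions}
Both reductions produce a planar formula together with a few nonplanar arrangements of disks, which we call modules. In Section~\ref{sec:real}, we turn such a system into a disk graph. The parameter $k$ does not pay for the length of a connection, or for the disks of a module that are never deleted.

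In Section~\ref{sec:time}, we save on crossings. A formula with $N$ clauses may need order $N^2$ crossings, which is why the planar lower bound stops at $2^{\Omega(\sqrt k)}$. We encode $j$ bits by keeping one of $2^j$ large, almost identical disks. Such grouping of variables is a standard device; see for example~\cite{LMS}. A path that traverses a disk forms a triangle with it, a fact used algorithmically in~\cite{LPSXZ22,BBGR25}. We use this triangle to carry a signal across whichever large disk is kept. With geometrically growing radii, $L$ signals cross all $j$ bits at cost $O(L)$ rather than $O(jL)$.

In Section~\ref{sec:kernel}, we store a table of $q^4$ bits in $O(q^3)$ disks that have $q^4$ nearly tangent pairs. Each bit is the presence or absence of a tiny disk at a point of near-tangency. This lets us combine $q^4$ formulas into one instance with parameter about $q^3$.

\section{Modules and Their Realization by Disks}\label{sec:real}
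A \emph{module} is a finite set of disks, possibly of radius zero, together with pairwise disjoint vertical rays called \emph{ports}. Each port belongs to one disk: it starts at a point of this disk and misses all other disks of the module. A disk is either \emph{permanent} and has no port, or it is a \emph{terminal} and has one \emph{input} port and at most one \emph{output} port. The cyclic order of the ports lists the upward ones from left to right and then the downward ones from right to left.

A module has \emph{precision} $Q\ge 9$ if its squared radii, and the coordinates of its centers and of the starting points of its ports, are fractions of integers of absolute value at most $Q$. We find ports by the following observation.

\begin{observation}\label{obs:port}
Suppose that a point lies in exactly one disk and is below (above) the centers of all other disks. Then the downward (upward) ray from it misses all other disks. Such rays for different disks are disjoint.
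\end{observation}

Indeed, the distance to every other center increases along the ray. Also, if two vertical rays meet, then one of them contains the starting point of the other.

A \emph{system} consists of a formula, a set of modules, and a literal for each port. Its incidence graph is that of the formula, with an additional node for each module and an edge from this node to the variable of each of its ports. The \emph{size} of the system is the number of edges of this graph. The system is \emph{plane} if it is given with a planar embedding in which the edges at each module follow the cyclic order of its ports. From now on, tiles may contain modules.

Under an assignment, a disk is \emph{active} if it is permanent or its input literal is true. The assignment \emph{satisfies} the system if
\begin{description}
\item[(S1)] it satisfies the formula,
\item[(S2)] the output literal of every active disk with an output port is true, and
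\item[(S3)] in each module, the intersection graph of the active disks is a forest.
\end{description}

\begin{theorem}\label{thm:real}
Given a plane system of size $s$ whose modules have precision $Q$, we can compute a set of disks of radius ratio $Q^{O(1)}$ and an integer $k$ with $s\le k\le 2s$ such that the intersection graph $G$ of the disks has a feedback vertex set of size at most $k$ if and only if the system is satisfiable. Apart from the permanent disks, $G$ has $O(k)$ vertices of degree at least three. The running time is polynomial in $s$, $Q$ and the number of permanent disks.
\end{theorem}

We define $G$ in Section~\ref{sec:graph} and represent it by disks in Section~\ref{sec:draw}.

\subsection{The Graph and Its Feedback Vertex Sets}\label{sec:graph}
To \emph{link} two vertices means to join them by two paths, each with at least one inner vertex, where all inner vertices are new and have degree two. The graph $G$ consists of the intersection graphs of the modules and the following parts, which adapt the usual reduction from satisfiability to \textsc{Vertex Cover}.
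\begin{itemize}
\item For a variable $x$ with $d\ge1$ edges in the incidence graph, take $2d$ vertices labelled alternately $x$ and $\neg x$, and link them in a cycle. For $d=1$, use a single link. Split the cycle into $d$ pairs of consecutive vertices, and give one pair to each of the $d$ edges, in their cyclic order.
\item For a clause, take one vertex per literal, and link these vertices pairwise. Link the vertex of a literal $\lambda$ to the vertex labelled $\lambda$ in the pair of this occurrence.
\item For an input port of a disk $D$ with literal $\lambda$, take a new vertex $D'$. Link it to $D$, and to the vertex labelled $\neg\lambda$ in the pair of this port.
\item For an output port of a disk $D$ with literal $\lambda$, link $D$ to the vertex labelled $\lambda$ in the pair of this port.
\end{itemize}
The \emph{groups} are the pairs on the variable cycles, the vertex sets of the clauses, and the pairs $\{D,D'\}$. They are disjoint, and the vertices of a group are pairwise linked. Let $k$ be the sum of $|C|-1$ over all groups $C$. Each edge of the incidence graph accounts for one or two units, so $s\le k\le 2s$. Every vertex of degree at least three lies in a group or is a permanent disk.

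\begin{lemma}
$G$ has a feedback vertex set of size at most $k$ if and only if the system is satisfiable.
\end{lemma}
\begin{proof}
Take a satisfying assignment. Delete every vertex whose label is true. In each clause, keep one vertex whose literal is true and delete the others. For each terminal $D$, delete $D'$ if $D$ is active, and delete $D$ otherwise. This deletes $k$ vertices. Every link loses an endpoint; for the links of output ports this follows from (S2). A cycle through an inner vertex of a link contains both endpoints of the link. So a remaining cycle would consist of active disks of one module, which (S3) excludes.

Conversely, let $S$ be a feedback vertex set of size at most $k$. We may replace an inner vertex of a link by an endpoint. Then $S$ contains an endpoint of every link. Thus $S$ contains all but at most one vertex of each group. By the choice of $k$, it misses exactly one vertex of each group and contains no permanent disk.

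On a variable cycle, $S$ contains half of the vertices and meets every link. So it consists of all vertices with one of the two labels, and we declare this label true. The surviving vertex of a clause is linked to a deleted vertex, which gives (S1). If the input literal $\lambda$ of $D$ is true, then the vertex labelled $\neg\lambda$ survives. Hence $D'\in S$ and $D\notin S$. Therefore all active disks survive. This gives (S3), and the links of the output ports give (S2).
\end{proof}

\subsection{Representing the Graph by Disks}\label{sec:draw}
\subparagraph{Placing the modules.}
View each link as one edge and each module as one node. The resulting graph is plane, with the correct cyclic order at each module. Indeed, it arises from the incidence graph by expanding variables into cycles, expanding clauses into cliques on at most three vertices, and subdividing edges. Every node that is not a module has degree at most three. For the drawing, we treat such a node as a module with one disk of radius three and one upward ray per link.

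Within a module, the distance between two disjoint objects, each a disk or a port, is a nonzero algebraic number of bounded degree and of height $Q^{O(1)}$. Hence it is at least some rational $\eta=Q^{-O(1)}<1$.

A plane graph has a drawing with the same embedding, on a grid of polynomial size, in which nodes are disjoint boxes and edges are disjoint grid paths~\cite{Tamassia}. We enlarge this drawing by a factor polynomial in $s$ and $Q$, and put each module in the middle of its box. We follow the ports until they leave the module, and join them to the grid paths through the free ring around it. The cyclic orders agree, so no crossings are needed.

Each link is now a rectilinear curve of polynomial length between points of two disjoint disks. It has distance at least $\eta$ from all other curves and disks. We may also assume that its segments have length at least $\eta$, and that nonconsecutive segments have distance at least $\eta$.

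\subparagraph{Replacing curves by chains of disks.}
Replace each radius $r$ by a rational number between $r+\eta/10$ and $r+\eta/5$. This does not change the intersection graph. Each curve still has distance at least $4\eta/5$ from all disks except its two end disks, and its ends now lie at depth at least $\eta/10$ in these.

Replace each curve by two parallel curves, at offset $\eta/20$ on either side. Along each of them, place disks of radius $\eta/50$ at spacing at most $\eta/50$. Of these small disks, keep only the ones on a shortest path between the two end disks in the intersection graph. They form an induced path. Only its first and last disks meet the respective end disks, and it meets no other disk.

The intersection graph is therefore $G$. All radii lie between $\eta/50$ and $Q$, and the number of disks is polynomial. This proves Theorem~\ref{thm:real}.

\section{A Lower Bound on the Running Time}\label{sec:time}
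In this section, we give the following reduction and then derive the first lower bound.

\begin{theorem}\label{thm:red}
Given an instance of \bsat of order $N$ and an integer $j$ with $1\le j\le\frac18\log N$, we can compute an equivalent instance of \fvs with $k=O(N^2/j)$, together with a representation by disks of radius ratio $2^{O(16^j)}$. The graph has $O(k)$ vertices of degree at least three, and the running time is $2^{O(16^j)}N^{O(1)}$.
\end{theorem}

Throughout this section, let $M=2^j$ and $L=M^4=16^j$.

\subsection{Crossing Many Wires at Once}
\subparagraph{The bus module.}
Let $r_i=16^iM$ for $1\le i\le 2L$, and let $R=2r_{2L}$. The module has the following disks, all of which are terminals.
\begin{itemize}
\item For $1\le t\le M$, the disk $B_t$ has center $(t,R)$ and radius $R$.
\item For $1\le i\le 2L$, the disks $U_i$ and $V_i$ have centers $(-r_i,\frac45r_i)$ and $(r_i,\frac45r_i)$, respectively, and radius $r_i$.
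\end{itemize}
The input port of $B_t$ goes up from $(t,2R)$, and its output port goes down from $(t,0)$. The input ports of $U_i$ and $V_i$ go down from their lowest points $(\mp r_i,-\frac15r_i)$. The precision is $2^{O(L)}$.

\begin{lemma}\label{lem:bus}
These rays are ports. If exactly one disk $B_t$ is active, then (S3) holds for the module if and only if there is no $i$ for which both $U_i$ and $V_i$ are active.
\end{lemma}
\begin{proof}
The centers of $U_i$ and $V_i$ have distance $\frac{\sqrt{41}}5r_i$ from the origin. So all points of these two disks have distance between $r_i/4$ and $5r_i/2$ from the origin. These ranges are disjoint for different $i$. Hence $U_i\cup V_i$ and $U_{i'}\cup V_{i'}$ are disjoint for $i\ne i'$.

The points $(t,0)$ and $(t,2R)$ lie in $B_t$ and in no other $B_{t'}$. They lie in no $U_i$ or $V_i$, because $t<r_1/4$ and $2R>5r_{2L}/2$. The lowest point of $U_i$ has two negative coordinates, so it lies neither in $V_i$ nor in any $B_t$. The case of $V_i$ is symmetric. All centers have heights strictly between $0$ and $2R$, and Observation~\ref{obs:port} applies.

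The disks $U_i$ and $V_i$ touch at $(0,h)$ with $h=\frac45r_i$. This point lies in every $B_t$, since $t^2\le h^2\le h(2R-h)$. Thus $B_t$, $U_i$ and $V_i$ form a triangle. If at most one of $U_i$ and $V_i$ is active for every $i$, then the active disks form a star with center $B_t$.
\end{proof}

\begin{lemma}\label{lem:cross}
There is a tile of size $O(L)$ and precision $2^{O(L)}$, with $j$ variables on each horizontal side and $L$ variables on each vertical side, which expresses that opposite variables are equal.
\end{lemma}
\begin{proof}
In clockwise order, the ports of the bus module are the inputs of $B_1,\dots,B_M$, the inputs of $V_{2L},\dots,V_1$, the outputs of $B_M,\dots,B_1$, and the inputs of $U_1,\dots,U_{2L}$. So we can draw its node as a box with these four sequences on its top, right, bottom and left sides. Then $U_i$ is opposite to $V_i$.

A \emph{decoder} has $j$ variables on one side and $M$ variables on the opposite side. It expresses that the $t$-th of the $M$ variables is true exactly when the $j$ bits encode $t-1$. This can be stated with $O(Mj)$ clauses. By Lemma~\ref{lem:tile}, there is a decoder of size $O(M^2j^2)=O(L)$. Put one decoder above the module, and use its $M$ variables as the input literals of the disks $B_t$. Put another below it, and use its $M$ variables as the output literals. Then exactly one $B_t$ is active, and (S2) holds if and only if the top and bottom bits agree.

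Let $x_w$ and $y_w$ be the $w$-th variables from the bottom on the left and right sides of the tile. Give $U_{2w-1}$ and $V_{2w-1}$ the literals $x_w$ and $\neg y_w$. Give $U_{2w}$ and $V_{2w}$ the literals $\neg x_w$ and $y_w$. This creates no crossings. By Lemma~\ref{lem:bus}, (S3) holds if and only if $x_w=y_w$ for all $w$.
\end{proof}

\subsection{Laying Out the Formula}
By Lemma~\ref{lem:tile}, we turn each block $\Phi_i$ into a tile of size $O(|\Phi_i|^2)$, with its own copies of its shared variables on the bottom side. We put these tiles in a row. Below them we draw a grid of wires. It has a vertical wire starting at each of the at most $N$ copies, and a horizontal wire for each shared variable. The point where the wire of a copy of $x$ meets the horizontal wire of $x$ is a \emph{junction}. There the two wires must carry the same value. At all other meeting points they must simply cross.

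Add dummy wires so that the number of vertical wires is a multiple of $j$ and the number of horizontal wires is a multiple of $L$. Both numbers are at most $2N$. Cut the grid into cells with $j$ vertical and $L$ horizontal wires each.
\begin{itemize}
\item If a cell contains a junction, use a common variable at each junction and a crossover at every other meeting point. There are at most $N$ such cells, each of size $O(jL)$.
\item Otherwise, use the tile of Lemma~\ref{lem:cross}. There are at most $4N^2/(jL)$ such cells, each of size $O(L)$.
\end{itemize}

The grid expresses exactly that all copies of each shared variable are equal. So the resulting plane system is satisfiable if and only if the given formula is. Since $L\le\sqrt N$ and $j\le\log N$, its size is
\[
O\Bigl(\sum_i|\Phi_i|^2+NjL+\frac{N^2}{j}\Bigr)=O\Bigl(\frac{N^2}{j}\Bigr).
\]
It has precision $2^{O(L)}$ and no permanent disks. Theorem~\ref{thm:real} now gives Theorem~\ref{thm:red}.

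\begin{theorem}\label{thm:time}
Assume Hypothesis~\ref{hyp}. There are constants $c>0$ and $\rho_0$ such that the following hold, even if the disks are given and the graph has $O(k)$ vertices of degree at least three.
\begin{enumerate}
\item \fvs on disk graphs cannot be solved in $2^{c\sqrt{k\log k}}\,n^{O(1)}$ time.
\item For every fixed $\rho\ge\rho_0$, \fvs on disk graphs of radius ratio at most $\rho$ cannot be solved in $2^{c\sqrt{k\log\log\rho}}\,n^{O(1)}$ time.
\end{enumerate}
\end{theorem}
\begin{proof}
For the first statement, apply Theorem~\ref{thm:red} with $j=\lfloor\frac18\log N\rfloor$. Then $k\log k=O(N^2)$. The time of the reduction, and hence $n$, is $2^{O(\sqrt N)}$. An algorithm as in the statement would solve \bsat in $2^{O(cN+\sqrt N)}$ time. This contradicts the hypothesis for small $c$.

For the second statement, let $C$ be such that the radius ratio in Theorem~\ref{thm:red} is at most $2^{C\cdot16^j}$. Choose the largest $j$ for which this is at most $\rho$. For large $\rho_0$, we have $j\ge\frac15\log\log\rho$. For all large $N$ the reduction applies and takes polynomial time. It gives $k\log\log\rho=O(N^2)$, with a constant independent of $\rho$, and we conclude as before.
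\end{proof}

Without any hypothesis, Theorem~\ref{thm:red} and the proof of Lemma~\ref{lem:hyp} show the following. A $2^{O(\sqrt k)}n^{O(1)}$-time algorithm for disk graphs would decide every language in $\mathrm{NTIME}(n)$ in deterministic time $2^{O(n/\sqrt{\log n})}$.

\section{A Lower Bound on the Kernel Size}\label{sec:kernel}
In this section, we first build a module that stores a large table. Then we use it to combine many formulas into one instance.

\subsection{Storing a Table in Tangencies}
Let $q\ge16$ be an integer. We use the following sets of integer pairs, which form Elekes's example of many incidences between points and lines~\cite{Elekes}:
\begin{align*}
\mathcal A&=\{(\alpha,\beta):0\le\alpha<q,\ 0\le\beta<q^2\},\\
\mathcal B&=\{(\gamma,\zeta):0\le\gamma<q,\ 0\le\zeta<2q^2\},\\
\mathcal E&=\{((\alpha,\beta),(\gamma,\zeta))\in\mathcal A\times\mathcal B:\zeta=\beta+\alpha\gamma\}.
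\end{align*}
We have $|\mathcal A|+|\mathcal B|=3q^3$ and $|\mathcal E|=q^4$.

\begin{lemma}\label{lem:table}
For every $T\subseteq\mathcal E$, we can compute in polynomial time a module of precision $q^{O(1)}$ with the following properties. Its terminals are disks $D_a$ for $a\in\mathcal A$, with downward input ports, and disks $D_b$ for $b\in\mathcal B$, with upward input ports. It has no output ports. If no terminal is active, then (S3) holds. If the active terminals are $D_a$ and $D_b$ with $(a,b)\in\mathcal E$, then (S3) holds if and only if $(a,b)\notin T$.
\end{lemma}
\begin{proof}
We first construct tangent parabolas. Then we replace them by disks, and finally we find the ports.

\subparagraph{Parabolas.}
For $a=(\alpha,\beta)$ and $b=(\gamma,\zeta)$, let
\begin{align*}
h_a(x,y)&=x^2+y-s_ax-c_a, & s_a&=4\alpha, & c_a&=4q\beta-2\alpha^2,\\
h_b(x,y)&=x^2-y-s_bx-c_b, & s_b&=4q\gamma, & c_b&=-4q\zeta-2q^2\gamma^2.
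\end{align*}
Then
\[h_a+h_b=2(x-\alpha-q\gamma)^2+4q(\zeta-\beta-\alpha\gamma).\]
So for $e=(a,b)\in\mathcal E$, exactly one point satisfies both $h_a\le0$ and $h_b\le0$. It is the integer point with
\[x_e=\alpha+q\gamma,\qquad y_e=-x_e^2+s_ax_e+c_a.\]
These points are distinct for distinct $e$, because $x_e$ determines $\alpha$ and $\gamma$, and then $y_e$ determines $\beta$. Note that $0\le x_e<q^2$ and $|y_e|\le2q^4$, and that $|c_a|,|c_b|\le3q^4$.

\subparagraph{Disks.}
Put $\tau=q^{-6}$, $\kappa=1/(16q^2)$ and $\mu=q^{-30}$. Let $\tilde s_a=s_a+\tau\beta$ and $\tilde s_b=s_b+\tau\zeta$. These numbers lie in $[0,4q^2]$. Those of two distinct elements of $\mathcal A$ differ by at least $\tau$, and the same holds for $\mathcal B$. For $v$ in $\mathcal A$ or $\mathcal B$, define
\[
P_v(X,Y)=X^2+Y^2+Y-\mu\bigl(\tilde s_vX+\kappa\tilde s_v^{\,2}Y\bigr)-\mu^2\bigl(c_v+\tfrac12\bigr).
\]
Let $D_a$ be the disk $P_a(X,Y)\le0$, and let $D_b$ be the disk $P_b(X,-Y)\le0$. Up to errors smaller than $1/100$, all these disks have radius $1/2$, with center $(0,-1/2)$ for $D_a$ and $(0,1/2)$ for $D_b$. The permanent disks are the points $p_e=(\mu x_e,\mu^2y_e)$ for $e\in T$.

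For every $a=(\alpha,\beta)\in\mathcal A$ and every $e\in\mathcal E$,
\[
\mu^{-2}P_a(p_e)=h_a(x_e,y_e)-\tfrac12+\bigl(\mu^2y_e^2-\tau\beta x_e-\mu\kappa\tilde s_a^{\,2}y_e\bigr).
\]
The term in parentheses has absolute value less than $1/2$, and $h_a(x_e,y_e)$ is an integer. Thus $p_e\in D_a$ if and only if $h_a(x_e,y_e)\le0$. In the same way, $p_e\in D_b$ if and only if $h_b(x_e,y_e)\le0$.

Consequently, for $(a,b)\in\mathcal E$, the point $p_e$ lies in $D_a\cap D_b$ if and only if $e=(a,b)$. If $(a,b)\in T$, this gives a triangle. Otherwise, every permanent disk meets at most one of $D_a$ and $D_b$. The permanent disks are pairwise disjoint, so the claims about (S3) follow.

\subparagraph{Ports.}
Fix $a\in\mathcal A$, and consider the point
\[
z_a=(2\kappa\tilde s_aw,\,-w),\qquad\text{where}\quad
w=\frac{1+\mu\kappa(\tilde s_a^{\,2}-\tau^2/2)}{1+4\kappa^2\tilde s_a^{\,2}}.
\]
Since $2\kappa\tilde s_a\le1/2$, we have $w\ge3/4$. For every $a'\in\mathcal A$, substitution gives
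\[
P_{a'}(z_a)=\mu\kappa w\bigl((\tilde s_{a'}-\tilde s_a)^2-\tau^2/2\bigr)-\mu^2\bigl(c_{a'}+\tfrac12\bigr).
\]
The first term has absolute value at least $\mu q^{-14}/50$, and the second at most $4\mu q^{-26}$. So the first term determines the sign, and $z_a\in D_{a'}$ if and only if $a'=a$.

The point $z_a$ has height at most $-3/4$. Hence it lies in no $D_b$, it is not a permanent disk, and it is below all centers. By Observation~\ref{obs:port}, the downward ray from $z_a$ is a port of $D_a$. The ports of the disks $D_b$ are obtained symmetrically. All numbers used are fractions of integers bounded by $q^{O(1)}$.
\end{proof}

\subsection{Combining Many Formulas}
We regard a formula on the variables $z_1,\dots,z_\sigma$ as a subset of the $O(\sigma^3)$ possible clauses.

\begin{lemma}\label{lem:comp}
Given $q^4$ formulas on $z_1,\dots,z_\sigma$, we can compute in polynomial time an instance of \fvs that is a \textbf{yes}-instance if and only if one of the formulas is satisfiable. It has $k\le q^3(\sigma\log q)^{O(1)}$, and it comes with a representation by disks of radius ratio $k^{O(1)}$.
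\end{lemma}
\begin{proof}
Index the formulas as $\Phi_e$ for $e\in\mathcal E$. We first write a \emph{core} formula. It has the variables $z_1,\dots,z_\sigma$, the binary digits of some $a\in\mathcal A$ and $b\in\mathcal B$, and a variable $g_C$ for every possible clause $C$. Using auxiliary variables, it says that $(a,b)\in\mathcal E$, and that $g_C$ is true exactly when $z$ violates $C$. It has $(\sigma\log q)^{O(1)}$ clauses.

For each possible clause $C$, take the module of Lemma~\ref{lem:table} for
\[T_C=\{e\in\mathcal E:C\in\Phi_e\}.\]
Below it, put a row of $q^3$ tiles, one for each downward port, in the order of the ports. The tile for $a'\in\mathcal A$ receives $g_C$ and the digits of $a$ on its left side and copies them to its right side. On its top side it has the input literal of $D_{a'}$, which it forces to be true exactly when $g_C$ is true and $a=a'$. By Lemma~\ref{lem:tile}, such a tile has size $\log^{O(1)}q$. Put a similar row for $\mathcal B$ above the module.

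The module and its two rows form a tile of size $q^3\log^{O(1)}q$ with $O(\log q)$ variables on its left side. Stack these tiles for all $C$. By Lemma~\ref{lem:tile}, turn the core into a tile with the required copies of its variables on its right side, and glue it to the stack. We obtain a plane system whose size is at least $q^3$ and at most $q^3(\sigma\log q)^{O(1)}$.

If $z$ satisfies $C$, then no terminal of the module of $C$ is active. Otherwise, exactly $D_a$ and $D_b$ are active, and (S3) says that $C\notin\Phi_{(a,b)}$. So the system is satisfiable if and only if some $z$ satisfies some $\Phi_{(a,b)}$. We finish by applying Theorem~\ref{thm:real}.
\end{proof}

The last step is the argument of Fortnow and Santhanam~\cite{FS}, applied with a polynomial number of instances as by Dell and van Melkebeek~\cite{DvM}. We include it because we need a version that counts outputs rather than bits. Counting geometric configurations in a kernel lower bound is an idea of Kratsch, Philip and Ray~\cite{KPR}.

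\begin{theorem}\label{thm:kernel}
Let $0<\varepsilon<1$. Suppose that a polynomial-time algorithm maps instances of \fvs on disk graphs to equivalent instances of some decision problem, and that the instances with parameter at most $k$ are mapped to only $2^{O(k^{4/3-\varepsilon})}$ distinct strings. Then $\mathrm{coNP}\subseteq\mathrm{NP/poly}$. This holds even if the disks are given and have radius ratio $k^{O(1)}$.
\end{theorem}
\begin{proof}
Let $q=\sigma^d$ for a constant $d$, and let $t=q^4$. For large $\sigma$, Lemma~\ref{lem:comp} gives $k\le q^3\sigma^c$, where $c$ does not depend on $d$. Thus $k^{4/3-\varepsilon}=o(t)$ if $d>c/\varepsilon$. Combining the lemma with the assumed algorithm, we get a polynomial-time map $f$ on $t$-tuples of formulas on $\sigma$ variables. For large $\sigma$, it takes at most $2^t$ values. Its value is a \textbf{no}-instance exactly when all $t$ formulas are unsatisfiable.

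Let $U_0$ be the set of unsatisfiable formulas on $z_1,\dots,z_\sigma$. If $U_i$ is nonempty, then some value $w_i$ is taken by at least $(|U_i|/2)^t$ tuples in $U_i^{\,t}$. These tuples together contain at least $|U_i|/2$ formulas. Remove all these formulas from $U_i$ to obtain $U_{i+1}$. Since $|U_0|\le2^{O(\sigma^3)}$, the process ends after $O(\sigma^3)$ rounds.

All $w_i$ are \textbf{no}-instances of polynomial length. A formula is unsatisfiable if and only if it belongs to a tuple that $f$ maps to some $w_i$. Given the strings $w_i$ as advice, such a tuple can be guessed and checked in polynomial time. Hence unsatisfiability is in $\mathrm{NP/poly}$.
\end{proof}

There are $2^{O(h\log h)}$ labelled graphs that consist of a disk graph on at most $h$ vertices and at most $h$ extra edges. We may also assume that the parameter of such an instance is at most $h$. Applying the theorem with $\varepsilon/2$ gives the following.

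\begin{corollary}\label{cor:kernel}
Let $\varepsilon>0$, and assume that $\mathrm{coNP}\not\subseteq\mathrm{NP/poly}$. Then \fvs on disk graphs has no kernel with $O(k^{4/3-\varepsilon})$ bits. It also has no kernel whose output is a disk graph with $O(k^{4/3-\varepsilon})$ vertices, even if $O(k^{4/3-\varepsilon})$ arbitrary edges may be added to it.
\end{corollary}

\end{document}
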